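\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Multiple-scale analysis for all times: the reduction of the lattice potential KdV to the NLS hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare a discrete Schr\"odinger problem and a Zakharov--Shabat problem whose reflection coefficients agree on an interval, and estimate the difference of their potentials.

We apply this estimate to wave packets of amplitude $\eps$ of the lattice potential Korteweg--de Vries equation. A convergent series of flows of the nonlinear Schr\"odinger hierarchy describes the packet with relative error $O(\eps)$, uniformly for all times. The nonlinear Schr\"odinger equation alone has relative error $O(\eps+\eps^3m)$ after $m$ time steps. We prove the corresponding bound for every truncation of the series, together with matching lower bounds.
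\end{abstract}

\section{Introduction}

Multiple-scale analysis replaces a weakly nonlinear dispersive equation by an equation for the envelope of a carrier wave, usually the nonlinear Schr\"odinger (NLS) equation. For integrable models the reduction also acts on the spectral problem \cite{ZK}, and the higher flows of the NLS hierarchy appear on longer time scales \cite{DMS}. The expansion is formal. It does not say how large the error is, or for how long it stays small.

For equations discrete in both space and time, Levi \cite{Levi}, building on \cite{LM,LH}, reduced the lattice potential Korteweg--de Vries equation (lpKdV) \cite{NC},
\be\label{lpkdv}
(p-q+u_{n,m+1}-u_{n+1,m})(p+q-u_{n+1,m+1}+u_{n,m})=p^2-q^2,
\ee
to a completely discrete NLS equation. His derivation discards the higher differences of the envelope and needs a rational group velocity. The resulting equation was later found not to be integrable (see \cite{SL}). Hern\'andez Heredero, Levi, Petrera and Scimiterna kept differences of all orders and obtained the defocusing NLS equation \cite{HLPS1}, and then its spectral problem and first symmetries \cite{HLPS2}. These results are also formal, and we know of no error estimate for the reduction of (\ref{lpkdv}).

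For the KdV equation and for oscillator chains, the NLS approximation of a packet of amplitude $\eps$ has been justified on times of order $\eps^{-2}$ \cite{S98,GM,S10}. The work closest to ours is that of Hofbauer and Schneider \cite{HS}. For KdV data without eigenvalues, they go beyond this time scale by a linear Schr\"odinger approximation of the scattering data. In long-wave limits, combinations of conserved quantities have been used to control rescaled Sobolev norms \cite{BGSS,KL,W}, and we borrow this idea. For the Toda lattice it leads to an error bound that grows exponentially in the slow time \cite{KL}.

Here we justify the reduction of (\ref{lpkdv}) on the whole half-plane $m\ge0$. The carrier wave number $k\in(0,\pi)$ is arbitrary, the Schwartz envelope may have any size, and eigenvalues are allowed. After an $O(\eps)$ correction of the initial envelope, the series of all flows of the NLS hierarchy converges, and it describes $u_{n-1,m}-u_{n+1,m}$ with relative $\ell^2$ error $O(\eps)$ for all $m$. Truncation after the flow of order $J$ gives the error $O(\eps+\eps^{J+1}m)$. The NLS equation, with the uncorrected envelope, is valid precisely for $m=o(\eps^{-3})$, except at one wave number where it lasts longer.

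Section \ref{tools} contains the tools: a comparison of two spectral problems and estimates for the NLS hierarchy. In Section \ref{red} we apply them to the lpKdV and arrive at the main theorem. Section \ref{disc} relates the result to that of \cite{Levi} and lists open problems.

\section{Wave packets on the lattice and their spectral data}\label{tools}

\subsection{Wave packets}

Fix $k\in(0,\pi)$ and let $\eps>0$ be small. The positive constants $c,C$, and those implied by $O(\cdot)$, never depend on $\eps$, on position or on time. We write $\|\cdot\|_r$ for the norm of $\ell^r(\Z)$ or $L^r(\R)$, $\mathcal S$ for the Schwartz space, $\jb x=(1+x^2)^{1/2}$, and $\sigma_1,\sigma_3$ for the Pauli matrices. The operator $f(D)$ multiplies $e^{i\theta x}$ by $f(\theta)$; on $\Z$ we take $|\theta|\le\pi$. With the shift $(Tv)_n=v_{n+1}$, put
\[
\Lambda=T+T^{-1}-2\cos k .
\]
Its symbol $2(\cos\theta-\cos k)$ has simple zeros at $\pm k$ and no others.

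To an envelope $Q\in H^1(\R)$ we associate a function and a real sequence,
\be\label{Pi}
\varphi(x)=\eps Q(\eps x)e^{ikx},\qquad (\Pi Q)_n=2\tan(k/2)\,\Im\varphi(n).
\ee
If $g$ is Lipschitz, supported in $(0,\pi)$, and $g(k)=1$, then $\jb\theta|1-g(\theta)|\le C|\theta-k|$. Hence
\be\label{cut}
\|\varphi-g(D)\varphi\|_{H^1}\le C\eps^{3/2}\|Q'\|_2 .
\ee
Restriction to $\Z$ is bounded from $H^1$ to $\ell^2$, and is isometric on $L^2$ functions with frequencies in $(-\pi,\pi)$. As $g(D)\varphi$ is orthogonal to its conjugate,
\be\label{sample}
\eps^{-1/2}\|\Pi Q\|_2=\sqrt2\tan(k/2)\|Q\|_2+O(\eps\|Q'\|_2).
\ee

In place of the slow varying condition of \cite{Levi} we use one that will be shown to persist in time. A real, rapidly decreasing sequence $v$ is a \emph{packet} if
\be\label{packet}
\|v\|_2\le C\eps^{1/2},\quad \|v\|_\infty\le C\eps,\quad \|\Lambda v\|_2\le C\eps^{3/2},\quad
\Bigl|\sum_{n\in\mathcal I}v_n\Bigr|\le C\eps
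\ee
for all intervals $\mathcal I\subset\Z$. No uniformity is required of the rate of decrease.

\subsection{Two spectral problems and their comparison}

Put $z=e^{i\theta/2}$ and $\tau(\theta)=\cot(\theta/2)$. The discrete problem is
\be\label{scalar}
\psi_{n+1}+\psi_{n-1}=(z+z^{-1})(1+v_n)\psi_n .
\ee
For $z^2\neq1$ define $\Psi_n=(\alpha_n,\beta_n)^{\mathsf T}$ by $\psi_n=\alpha_n-\beta_n$ and $\psi_{n-1}=z^{-1}\alpha_n-z\beta_n$. Then (\ref{scalar}) becomes
\be\label{lat}
\Psi_{n+1}=z^{\sigma_3}\left[I+i\tau(\theta)v_n\begin{pmatrix}-1&1\\-1&1\end{pmatrix}\right]\Psi_n .
\ee
The continuous problem is that of Zakharov and Shabat,
\be\label{zs}
\Psi'=\begin{pmatrix}i\theta/2&\varphi\\ \bar\varphi&-i\theta/2\end{pmatrix}\Psi .
\ee

The following standard definitions apply to both problems, with $x=n$ on the lattice, where we exclude $\theta\in2\pi\Z$. For real $\theta$ a solution behaves like $e^{i\theta x\sigma_3/2}c_\pm$ as $x\to\pm\infty$, and $c_+=Sc_-$ with $S\in SU(1,1)$. The reflection coefficient is $R=S_{12}/S_{22}$. The Jost solutions
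\[
\Psi^+\sim e^{i\theta x/2}\binom10\quad(x\to+\infty),\qquad
\Psi^-\sim e^{-i\theta x/2}\binom01\quad(x\to-\infty)
\]
and $S_{22}=\det(\Psi^+,\Psi^-)$ are holomorphic for $\Im\theta>0$ and continuous up to the real axis. We set
\[
M(\theta)=(\Psi^+,\Psi^-/S_{22})\,e^{-i\theta x\sigma_3/2}\quad(\Im\theta>0),\qquad
M(\bar\theta)=\sigma_1\overline{M(\theta)}\sigma_1 ,
\]
so that $\det M=1$. With $\mu=(\Psi^+,\sigma_1\overline{\Psi^+})e^{-i\theta x\sigma_3/2}$, the boundary values from above and below are
\be\label{jump}
M_+=\mu\begin{pmatrix}1&\rho\\0&1\end{pmatrix},\qquad
M_-=\mu\begin{pmatrix}1&0\\ \bar\rho&1\end{pmatrix},\qquad \rho=R\,e^{i\theta x}.
\ee
We denote by $r(\xi)$ the reflection coefficient of (\ref{zs}) with potential $Q$. That of the potential $\varphi$ in (\ref{Pi}) is then $r((\theta-k)/\eps)$.

\begin{proposition}\label{compare}
Fix $0<\delta<\min(k,\pi-k)$. Let $v$ be a packet with reflection coefficient $R$, and let $Q\in\mathcal S$ satisfy $\|Q\|_{H^1}\le C$. If $R(k+\eps\xi)=r(\xi)$ for $|\eps\xi|\le\delta$, then, for small $\eps$,
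\[
\|v-\Pi Q\|_2\le C\eps^{3/2}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the positively oriented boundary of the square with vertices $k\pm\delta$, $k\pm i\delta$, and write $\eta=\Im\theta$. Let $M$ belong to (\ref{lat}) and $\widetilde M$ to (\ref{zs}). We first show that, on and inside $\Gamma$,
\be\label{MI}
\sup_n|M-I|+\sup_x|\widetilde M-I|\le C\eps\,e^{1/|\eta|}.
\ee
By symmetry we may take $\eta>0$.

On the lattice $\Im(z+z^{-1})<0$ and $1+v_n>0$. By (\ref{scalar}), the quantity
\[
\Im(\psi_n\bar\psi_{n-1})=\bigl(|z|^{-2}|\alpha_n|^2-|\beta_n|^2\bigr)\Im z+O(|\alpha_n\beta_n|)
\]
is therefore nonincreasing in $n$. For $\Psi^+$ it tends to zero at $+\infty$, so it is nonnegative. Since $\Im z\ge c$, the ratio $s_n=\beta_n/\alpha_n$ satisfies $|s_n|\le C$. Eq.~(\ref{lat}) gives
\[
\alpha_{n+1}=z\alpha_n[1-i\tau v_n(1-s_n)],\qquad s_n=z^2s_{n+1}+O(|v_n|).
\]
Thus $\|s\|_r\le C\|v\|_r/\eta$ for $r=2,\infty$, and by (\ref{packet})
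\[
\log(z^{-n}\alpha_n)=i\tau\sum_{j\ge n}v_j+O(\|v\|_2\|s\|_2+\|v\|_2^2)=O(\eps/\eta).
\]
For $\Psi^-$ the same argument gives $\alpha_n/\beta_n=O(\eps/\eta)$ and $\log(z^n\beta_n)=O(\eps/\eta)$. Letting $n\to+\infty$ we find $S_{22}=e^{O(\eps/\eta)}\ne0$. So $|M-I|\le C(\eps/\eta)e^{C\eps/\eta}$, which implies the bound (\ref{MI}) for $M$.

For (\ref{zs}) we have $(|\alpha|^2-|\beta|^2)'=-\eta(|\alpha|^2+|\beta|^2)$. For $\Psi^+$ the ratio $s=\beta/\alpha$ therefore satisfies
\[
|s|\le1,\qquad s'+i\theta s=\bar\varphi-\varphi s^2,\qquad \log(e^{-i\theta x/2}\alpha)=-\int_x^\infty\varphi s .
\]
As $\|\varphi\|_\infty+\|\varphi\|_2^2\le C\eps$, we conclude as before. This proves (\ref{MI}).

The $(1,2)$ entries are the bounded solutions of
\[
(e^{-i\theta}T-1)M_{12}=i\tau v\,(M_{22}-M_{12}),\qquad (\partial_x-i\theta)\widetilde M_{12}=\varphi\widetilde M_{22}.
\]
The inverses of the two operators have norm $O(1/|\eta|)$, on $\ell^2$ and from $L^2$ to $H^1$ respectively. For $x=n$ let $G=M\widetilde M^{-1}$, so that $G_{12}=M_{12}\widetilde M_{11}-M_{11}\widetilde M_{12}$. By (\ref{MI}), in $\ell^2(\Z)$,
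\be\label{G}
G_{12}=i\tau(\theta)(e^{-i\theta}T-1)^{-1}v-(\partial_x-i\theta)^{-1}\varphi+O\bigl(\eps^{3/2}e^{3/|\eta|}\bigr).
\ee

Because the reflection coefficients agree, the triangular factors in (\ref{jump}) cancel in $G$. Hence, for each $n$, $G$ is holomorphic inside $\Gamma$ and continuous up to $\Gamma$. The same is true of
\[
g(\theta)=\exp\Bigl(\frac{12}\delta-\frac6{\delta-\theta+k}-\frac6{\delta+\theta-k}\Bigr),
\]
a weight of the kind used in classical Phragm\'en--Lindel\"of arguments. It satisfies $g(k)=1$, and $|g|\le Ce^{-3/|\eta|}$ on $\Gamma$. Extend $g$ by zero to the rest of the real axis. We insert (\ref{G}) into $\oint_\Gamma gG_{12}\,d\theta=0$ and evaluate the symbols of the two resolvent terms by residues. The result is
\[
i(\tau g)(D)v=g(D)\varphi+O(\eps^{3/2})\quad\text{in }\ell^2 .
\]
Both $(\tau(\theta)-\tau(k))g(\theta)$ and $g(\theta)+g(-\theta)-1$ are $O(|\cos\theta-\cos k|)$. By (\ref{cut}) and the bound on $\Lambda v$, up to errors $O(\eps^{3/2})$ in $\ell^2$ we get $v=2\Re g(D)v=2\Re[\varphi/(i\tau(k))]=\Pi Q$.
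\end{proof}

\subsection{The NLS hierarchy and its summation}

In this subsection (\ref{zs}) has potential $Q(X)$ and spectral parameter $\lambda$, written $\xi$ when real. With $F^*(\lambda)=\overline{F(\bar\lambda)}$, write
\[
M\sigma_3M^{-1}=\begin{pmatrix}1+2d&-2iF\\-2iF^*&-1-2d\end{pmatrix},\qquad
F\sim\sum_{j\ge0}\frac{K_j}{\lambda^{j+1}},\quad d\sim\sum_{j\ge0}\frac{d_j}{\lambda^{j+1}} .
\]
Eq.~(\ref{zs}) and $\sigma_3^2=I$ give
\be\label{Fd}
(\lambda+i\partial_X)F=Q(1+2d),\qquad d'=i(\bar QF-QF^*),\qquad d+d^2=FF^*.
\ee
So the coefficients are the differential polynomials defined by $K_0=Q$, $d_0=0$ and
\be\label{rec}
K_{j+1}=-iK_j'+2Qd_j,\qquad d_{j+1}=\sum_{a+b=j}(K_a\bar K_b-d_ad_b).
\ee
The $K_j$ form the defocusing NLS hierarchy:
\[
K_1=-iQ',\qquad K_2=-Q''+2|Q|^2Q,\qquad K_3=i(Q'''-6|Q|^2Q'),\quad\dots
\]
We use the following classical facts \cite{AKNS,FT,Zhou,DZ}.
\begin{enumerate}
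\item[(a)] The map $Q\mapsto r$ is a bijection from $\mathcal S$ onto $\{r\in\mathcal S:\|r\|_\infty<1\}$, and $M\to I$ as $\lambda\to\infty$. Let $P_\pm$ be the orthogonal projections on the Hardy spaces of the upper and lower half-planes, and $\rho=re^{iX\xi}$. Then
\begin{gather*}
\mu_{11}=1-P_+(\bar\rho\mu_{12}),\qquad \mu_{12}=-P_-(\rho\mu_{11}),\\
Q(X)=-i\lim_{\lambda\to\infty}\lambda M_{12}=\frac1{2\pi}\int\rho\mu_{11}\,d\xi .
\end{gather*}
\item[(b)] For a real polynomial $\nu(\xi)=\sum\nu_j\xi^j$, the potential with reflection coefficient $e^{-it\nu}r$ solves $i\partial_tQ=\sum\nu_jK_j(Q)$.
\item[(c)] The trace formulas hold:
\[
\int d_{j+1}\,dX=-\frac{j+1}{2\pi}\int\xi^j\log(1-|r|^2)\,d\xi .
\]
\item[(d)] A Schwartz solution of $i\partial_tQ=K_2(Q)$ satisfies $\|Q(t)\|_\infty=O(\jb t^{-1/2})$.
\end{enumerate}

Fix $J\ge2$ and put $N=2J+5$. Let $\mathcal Q$ be the set of $Q\in\mathcal S$ with
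\[
\|r\|_\infty\le1-c,\qquad |r(\xi)|\le C\jb\xi^{-N},
\]
for fixed $c,C$. Let $\mathcal Q_\eps$ be its subset on which $r$ is supported in $|\xi|\le2\delta/\eps$. Both sets are invariant under the flows in (b).

The linear operator in the equations for $\mu$ in (a) has norm at most $1-c$ on $L^2\times L^2$. The Neumann series gives, for $Q,\tilde Q\in\mathcal Q$ and uniformly in $X$,
\be\label{mu}
\|\mu-I\|_{L^2(d\xi)}\le C,\qquad \|Q-\tilde Q\|_\infty\le C(\|r-\tilde r\|_1+\|r-\tilde r\|_\infty).
\ee
By (\ref{rec}), $\int d_1=\|Q\|_2^2$ and $\int d_3=3\|Q'\|_2^2+3\|Q\|_4^4$. For $l\ge2$, $\int d_{2l+1}$ equals $(2l+1)\|\partial^lQ\|_2^2$ plus terms of degree at least four with at most $2l-2$ derivatives. After integration by parts these terms are controlled by $\|Q\|_{H^{l-1}}$. Induction and (c) give
\be\label{Hs}
\|Q\|_{H^{2J+3}}\le C\qquad(Q\in\mathcal Q).
\ee
In particular $\|K_j\|_2\le C$ for $j\le2J+3$.

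\begin{lemma}\label{sum}
For $Q\in\mathcal Q_\eps$ and all $j\ge J+2$,
\[
\|K_j(Q)\|_2\le C(4\delta/\eps)^{j-J-2},
\]
with $C$ independent of $j$. Moreover, on $\mathcal Q_\eps$ statement (b) holds for every real power series $\nu$ with radius of convergence larger than $5\delta/\eps$.
\end{lemma}

\begin{proof}
Put $j_0=J+2$. The functions $F$ and $d$ are the Cauchy integrals of their jumps, which are $O(|r||\mu|^2)$ by (\ref{jump}). By (\ref{mu}), for $j\ge j_0$,
\[
|K_j|+|d_j|\le C\int|\xi|^j|r||\mu|^2d\xi\le C(2\delta/\eps)^{j-j_0}.
\]
Hence the tails $\hat F=\sum_{j\ge j_0}K_j\lambda^{j_0-j-1}$ and $\hat d=\sum_{j\ge j_0}d_j\lambda^{j_0-j-1}$ are bounded on the circle $|\lambda|=\lambda_0=3\delta/\eps$. By (\ref{Fd}) and (\ref{rec}),
\[
(\lambda+i\partial_X)\hat F=K_{j_0}+2Q\hat d ,
\]
so $\|\hat F\|_2\le C/|\Im\lambda|$ there. On this circle $|\lambda^2-\lambda_0^2|=2\lambda_0|\Im\lambda|$, and thus
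\[
\|K_{j+2}-\lambda_0^2K_j\|_2=\Bigl\|\frac1{2\pi i}\oint(\lambda^2-\lambda_0^2)\lambda^{j-j_0}\hat F\,d\lambda\Bigr\|_2\le C\lambda_0^{j+2-j_0}.
\]
Starting from $j_0$ and $j_0+1$, induction gives $\|K_j\|_2\le Cj\lambda_0^{j-j_0}$, which implies the stated bound.

Now let the reflection coefficient be $e^{-it\nu}r$. By (a), $M$ is differentiable in $t$. The jump matrix of $Me^{-it\nu\sigma_3/2}$ does not depend on $t$. So $M_tM^{-1}-\frac i2\nu M\sigma_3M^{-1}$ is holomorphic for $|\lambda|\le\lambda_0$. Its $(1,2)$ entry is $(M_tM^{-1})_{12}-\nu F$, and integrating this over $|\lambda|=\lambda_0$ gives $i\partial_tQ=\sum\nu_jK_j$.
\end{proof}

\begin{lemma}\label{lower}
If $Q\in\mathcal Q$ and $\int\xi^{2J+2}|r|^2d\xi\ge c$, then $\|K_{J+1}(Q)\|_2\ge c'$, with $c'>0$ independent of $Q$.
\end{lemma}

\begin{proof}
Suppose that $\|K_{J+1}\|_2\to0$ along a sequence of such potentials. By (\ref{Fd}), $\|d_a\|_\infty\le2\|Q\|_2\|K_a\|_2$. By (\ref{Hs}), $\|K_a'\|_2^2\le\|K_a\|_2\|K_a''\|_2\le C\|K_a\|_2$ for $a\le2J+1$. The first relation in (\ref{rec}) then gives $\|K_a\|_2+\|d_a\|_\infty\to0$ for $J+1\le a\le2J+2$. Each product in the formula (\ref{rec}) for $d_{2J+3}$ has a factor with such an index. The other factor is bounded in $L^2$ (for $K_b$) or in $L^1$ (for $d_b$). So $\int d_{2J+3}\to0$, which contradicts (c).
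\end{proof}

\section{Reduction of the lattice potential KdV for all times}\label{red}

Let $p,q>0$, $p\ne q$. The linear part of (\ref{lpkdv}) has the solutions $e^{i(\theta n-\omega(\theta)m)}$, where
\be\label{disp}
\omega(\theta)=-2\arctan\Bigl(\frac pq\tan\frac\theta2\Bigr).
\ee
We put $\omega_j=\omega^{(j)}(k)/j!$. The potential $u$ need not decay, so we work with
\[
v_{n,m}=\frac{u_{n-1,m}-u_{n+1,m}}{2p}
\]
and write $v(m)$ for the sequence at time $m$. For a fixed $A\in\mathcal S$ we take real initial data with
\be\label{data}
v_{n,0}=(\Pi Q_0)_n+\eps^2\sum_{|l|\le L}B_l(\eps n)e^{ilkn},\qquad Q_0=\gamma A,\quad\gamma=\frac{1+\cos k}p .
\ee
Here $L$ is fixed, and the $B_l$ may depend on $\eps$ but stay bounded in $\mathcal S$. By Taylor's formula this covers
\[
u_{n,0}=\eps\psi^{(0)}(\eps n)+2\Re\bigl[\eps A(\eps n)e^{ikn}+\eps^2\psi^{(2)}(\eps n)e^{2ikn}\bigr]
\]
for any real $\psi^{(0)}$ with derivative in $\mathcal S$ and any $\psi^{(2)}\in\mathcal S$. These are the terms of the ansatz used in \cite{Levi}, but we impose no relation between them. The boundary condition is
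\be\label{bc}
u_{n,m+1}-u_{n+1,m}\to0\qquad(n\to+\infty).
\ee

\subsection{The Cauchy problem and its linear problem}

A hat now denotes the shift $m\to m+1$. Put $\Delta=p^2-q^2$, $b_n=2p(1+v_n)$ and $h_n=p-q+\hat u_n-u_{n+1}$. Eq.~(\ref{lpkdv}) is equivalent to the first of the relations
\be\label{bh}
b_n=h_n+\Delta/h_{n-1},\qquad \hat b_n=h_{n-1}+\Delta/h_n ,
\ee
and it implies the second. For $\tilde h=h-p+q$ the first relation reads
\[
\tilde h_{n-1}=\frac{(p-q)(\tilde h_n-2pv_n)}{p+q+2pv_n-\tilde h_n}.
\]
Since $|p-q|<p+q$, this is a contraction on a small ball of $\ell^\infty$ when $\|v\|_\infty$ is small. Its solution satisfies $|\tilde h_n|\le C\sum_{j>n}\vartheta^{j-n}|v_j|$ with $\vartheta<1$. Any solution obeying (\ref{bc}) agrees with this one for large $n$, hence for all $n$. So the time step is uniquely defined, it preserves rapid decrease, and $\|\hat v\|_\infty\le C\|v\|_\infty$.

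By (\ref{bh}), both $\hat b_n-b_n$ and $\log(\hat b_n/b_n)=\log(h_{n-1}/h_n)$ telescope. Therefore $\sum v_n$ and $\sum\ell_n$ are conserved, where $\ell_n=\log(1+v_n)$. Their difference is comparable to $\|v\|_2^2$. It follows that the solution exists for all $m\ge0$, with
\be\label{mass}
\|v(m)\|_2\le C\eps^{1/2}.
\ee

The linear problem of the lpKdV is (\ref{scalar}); see \cite{LP,BJ}. To check its time evolution, put $\zeta=(z+z^{-1})/(2p)$ and $\hat\psi_n=\psi_{n+1}-\zeta h_n\psi_n$. Then (\ref{scalar}) and (\ref{bh}) give
\[
\hat\psi_n-\zeta\Delta\,\hat\psi_{n-1}/h_{n-1}=(\zeta^2\Delta-1)\psi_{n-1}.
\]
Subtracting $\zeta h_{n-1}$ times this identity from its shift, we get $\hat\psi_{n+1}+\hat\psi_{n-1}=\zeta\hat b_n\hat\psi_n$. At both ends of the lattice the map $\psi\mapsto\hat\psi$ multiplies $z^{\pm n}$ by $(q/p)\cos(\theta/2)\pm i\sin(\theta/2)$. Hence $S_{22}$ does not depend on $m$, and the reflection coefficient at time $m$ is
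\be\label{Rm}
R_m(\theta)=e^{-im\omega(\theta)}R_0(\theta).
\ee

\subsection{Persistence of the packet}

\begin{proposition}\label{persist}
The sequence $v(m)$ satisfies (\ref{packet}) uniformly in $m\ge0$.
\end{proposition}

\begin{proof}
The first bound is (\ref{mass}). For the next two we construct a conserved quantity whose quadratic part is $\frac12\|\Lambda\ell\|_2^2$.

Let $c_n=\Delta/(b_nb_{n+1})$ and $w_n=h_n/b_n$. By (\ref{bh}), $c_n=w_n(1-w_{n+1})$ and $\hat c_n=w_{n+1}(1-w_n)$. This gives two conservation laws of Volterra type,
\begin{gather*}
\hat c_n-c_n=(T-1)w_n,\\
(\hat c_n^2+2\hat c_n\hat c_{n+1})-(c_n^2+2c_nc_{n+1})=(T-1)(w_n^2+2w_n\hat c_n).
\end{gather*}
With $\Phi(x)=e^x-1-x$, the following sums are therefore conserved:
\begin{gather*}
H_0=\sum\Phi(\ell_n),\qquad H_1=\sum\Phi(-\ell_n-\ell_{n+1}),\\
H_2=\sum\bigl[\tfrac12\Phi(-2\ell_n-2\ell_{n+1})+\Phi(-\ell_{n-1}-2\ell_n-\ell_{n+1})\bigr].
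\end{gather*}
Their quadratic parts have the symbols $\frac12$, $\frac12y$ and $\frac12(y^2+2y)$, where $y=2+2\cos\theta$. Put $y_0=2+2\cos k$ and
\[
H=H_2-2(1+y_0)H_1+y_0^2H_0 .
\]
The quadratic part of $H$ is $\frac12\|\Lambda\ell\|_2^2$, and its cubic part is
\[
\frac16\sum\bigl[y_0^2\ell_n^3+2(y_0-1)(\ell_n+\ell_{n+1})^3-(y_0\ell+\Lambda\ell)_n^3\bigr].
\]

The cubic part is $O(\|\Lambda\ell\|_2\|\ell\|_4^2)$. For $k=2\pi/3$ this is immediate, since then $y_0=1$. For any other $k$, use a smooth Fourier cutoff to write $\ell=\ell^{(1)}+\ell^{(2)}$. Here $\|\ell^{(2)}\|_2\le C\|\Lambda\ell\|_2$, and the frequencies of $\ell^{(1)}$ are so close to $\pm k$ that no three add up to a multiple of $2\pi$. Every nonvanishing term then contains $\ell^{(2)}$, and H\"older's inequality applies.

Since the symbol of $\Lambda$ has only simple zeros, the Cauchy--Schwarz inequality in $\theta$ gives $\|\ell\|_\infty^2\le C\|\ell\|_2\|\Lambda\ell\|_2$. With $Y=\eps^{-3/2}\|\Lambda\ell\|_2$, we obtain $\|\ell\|_4^4\le C\eps^3Y$ and
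\[
\bigl|\eps^{-3}H-\tfrac12Y^2\bigr|\le C(Y^{3/2}+Y).
\]
By (\ref{data}), $Y\le C$ at $m=0$. So $|H|\le C\eps^3$, and $Y\le C$ for all $m$. This yields $\|\ell\|_\infty\le C\eps$. As $v=\ell+O(\ell^2)$, the second and third bounds in (\ref{packet}) follow.

For the last bound we count eigenvalues. Consider the quadratic form
\[
\mathcal F(f)=\|(T-1)f\|_2^2+2\sum v_nf_n^2 .
\]
Its negative index is the number of eigenvalues $z+z^{-1}>2$ of (\ref{scalar}). These are simple and correspond to the zeros of $S_{22}$ on the positive imaginary axis. So the index does not depend on $m$.

At $m=0$ we have
\[
v_n=V_{n+1}-V_n+O(\eps^2\jb{\eps n}^{-3}),\qquad V=\Pi\bigl(Q_0/(e^{ik}-1)\bigr).
\]
In particular the conserved sum $\sum v_n$ is $O(\eps)$. Summation by parts gives
\[
\mathcal F(f)\ge\tfrac12\|(T-1)f\|_2^2-C\eps^2\sum\jb{\eps n}^{-3}f_n^2 .
\]
We apply Bargmann's argument. Under the condition $f_0=0$ the Green function of the second difference has diagonal $|n|$. The Birman--Schwinger operator thus has trace at most $C\eps^2\sum|n|\jb{\eps n}^{-3}\le C$. Hence the index is at most a number $N_0$ independent of $\eps$ and $m$.

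Now fix any $m$. Since $\sum_{\mathcal I}\Lambda v=(2-2\cos k)\sum_{\mathcal I}v+O(\|v\|_\infty)$, the bounds already proved give $\sum_{\mathcal I}v=O(\eps)$ whenever $|\mathcal I|\le2/\eps$. For an arbitrary $\mathcal I=[n_1,n_2]$ let
\[
f_n=\min\{1,\eps(n-n_1),\eps(n_2-n)\}\quad\text{on }\mathcal I,\qquad f_n=0\quad\text{elsewhere}.
\]
Then $\|(T-1)f\|_2^2\le2\eps$. The function $1_{\mathcal I}-f^2$ is the average over $0<a<1$ of the indicators of the sets $\mathcal I\cap\{f^2\le a\}$. Each of these sets consists of at most two intervals of length at most $2/\eps$. Consequently
\[
\mathcal F(f)\le2\Bigl(\sum_{\mathcal I}v+C_1\eps\Bigr)
\]
for some constant $C_1$. Functions $f$ belonging to disjoint intervals are $\mathcal F$-orthogonal. So there are at most $N_0$ disjoint intervals with sum less than $-C_1\eps$. Cutting an interval each time its running sum falls below $-C_1\eps$, we find
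\[
\sum_{\mathcal I}v\ge-(N_0+1)(C_1\eps+\|v\|_\infty)\ge-C\eps
\]
for all intervals, and hence for half-lines. Applying this to the complement of $\mathcal I$ and using $\sum_\Z v=O(\eps)$ gives the upper bound.
\end{proof}

\subsection{The initial reflection coefficient}

The next lemma is a rigorous form of the formal reduction of the spectral problem in \cite{ZK,HLPS2}. Let $r_0$ be the reflection coefficient of $Q_0$.

\begin{lemma}\label{direct}
If $\delta>0$ is small enough, depending on $k,L,N$, then
\[
|R_0(k+\eps\xi)-r_0(\xi)|\le C\eps\jb\xi^{-N}\qquad\text{for }|\eps\xi|\le2\delta .
\]
\end{lemma}

\begin{proof}
Put $\kappa=\eps\xi$, $\theta=k+\kappa$ and $Y_n=e^{-ikn\sigma_3/2}\Psi_n$. Eq.~(\ref{lat}) becomes
\[
Y_{n+1}=e^{i\kappa\sigma_3/2}(I+\eps U_n)Y_n,\qquad
\eps U_n=i\tau(\theta)v_{n,0}\begin{pmatrix}-1&e^{-ikn}\\-e^{ikn}&1\end{pmatrix}.
\]
Call a matrix sequence \emph{admissible} if it is a finite sum of terms $U^{(l)}(\eps n)e^{ilkn}$, with $U^{(l)}$ bounded in $\mathcal S$ uniformly in $\eps$ and $\kappa$. Call a term \emph{slow} if $lk\in2\pi\Z$. The sequence $U$ is admissible. As $k,2k\notin2\pi\Z$, its slow part is $W(\eps n)$, where
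\be\label{W}
W=W_0+O(\eps\jb\xi)\ \text{ in }\mathcal S,\qquad W_0=\begin{pmatrix}0&Q_0\\ \bar Q_0&0\end{pmatrix}.
\ee

We remove the other terms by averaging. Suppose that the factor following $e^{i\kappa\sigma_3/2}$ has the form
\[
I+\eps W(\eps n)+\eps^jU_n+O(\eps^{N+2}\jb{\eps n}^{-2}),
\]
where $U$ is now admissible without slow terms. Define $Z_n$ by dividing the entries of $U^{(l)}$ by $e^{i(lk+a\kappa)}-1$, with $a=0$ on the diagonal, $a=-1$ above it and $a=1$ below it. Then
\[
U_n+Z_n-e^{-i\kappa\sigma_3/2}Z_{n+1}e^{i\kappa\sigma_3/2}
\]
is $\eps$ times an admissible sequence. The substitution $Y_n=(I+\eps^jZ_n)\tilde Y_n$ therefore gives the same form with $j+1$ in place of $j$, and changes $W$ by $O(\eps)$.

We do this for $j=1,\dots,N+1$. Only finitely many harmonics occur, so the divisors are bounded away from zero if $\delta$ is small. The substitutions tend to $I$ as $n\to\pm\infty$ and do not change $S$. The final remainder has $\ell^1$ norm $O(\eps^{N+1})$. Thus
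\[
S=S^\eps[W]+O(\eps^{N+1}),
\]
where $W$ still satisfies (\ref{W}), and $S^\eps[W]$ is the ordered product of the matrices
\[
I+\eps\widetilde W(\eps n),\qquad \widetilde W(X)=e^{-i\xi X\sigma_3/2}W(X)e^{i\xi X\sigma_3/2}.
\]

Let $S^0[W]$ be the ordered exponential of $\widetilde W$, so that $S^0[W_0]$ is the scattering matrix of $Q_0$. Both $S^\eps$ and $S^0$ are entire maps on the space of complex matrix functions with norm $\|W\|_1+\|W'\|_1$. They are uniformly bounded on bounded sets. On such sets $|S^\eps-S^0|\le C\eps\jb\xi$, because the one-step errors of Euler's scheme add up to at most $C\eps(\|\widetilde W'\|_1+\|W\|_1\|W\|_\infty)$. By Cauchy's estimates the same bounds hold for their derivatives. With (\ref{W}), it follows that
\[
E(y)=S^\eps[W(\cdot+y)]-S^0[W_0(\cdot+y)]
\]
and its first $N+1$ derivatives are $O(\eps\jb\xi)$.

Translation by one lattice step gives $E_{12}(y+\eps)=e^{i\eps\xi}E_{12}(y)$. Taking the difference of order $N+1$ with step $\eps$, we get
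\[
|e^{i\eps\xi}-1|^{N+1}|E_{12}(0)|\le C\eps^{N+2}\jb\xi .
\]
Hence $S_{12}-S^0_{12}[W_0]=O(\eps\jb\xi^{-N})$, while $S_{22}-S^0_{22}[W_0]=O(\eps\jb\xi)$. Both $(2,2)$ entries have modulus at least one, and $S^0_{12}[W_0]$ decreases rapidly in $\xi$. The lemma follows.
\end{proof}

\subsection{The reduced equations}

Fix $\delta$ as in Lemma \ref{direct}, so small that $5\delta<\min(k,\pi-k)$ and that $\omega$ is holomorphic near the disc $|\theta-k|\le5\delta$. Take a smooth $\chi$ supported in $(-2\delta,2\delta)$, with $0\le\chi\le1$ and $\chi=1$ on $[-\delta,\delta]$. Put
\[
r_\eps(\xi)=\chi(\eps\xi)R_0(k+\eps\xi).
\]
This function is smooth, because $v(0)$ decreases rapidly. By Lemma \ref{direct} and $r_0\in\mathcal S$,
\be\label{rr}
|r_\eps(\xi)-r_0(\xi)|\le C\eps\jb\xi^{-N}\qquad(\xi\in\R).
\ee
For small $\eps$, therefore, $r_\eps$ is the reflection coefficient of a potential $Q_\eps\in\mathcal Q_\eps$. This is the corrected initial envelope.

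\begin{theorem}
Let $p,q>0$, $p\neq q$, $k\in(0,\pi)$, $A\in\mathcal S$ and $J\ge2$. For all small $\eps$, eq.~(\ref{lpkdv}) with the conditions (\ref{data}), (\ref{bc}) has a unique solution for $m\ge0$. We have $\|Q_\eps-\gamma A\|_2\le C\eps$, and the following statements hold with constants independent of $\eps$ and $m$.

\smallskip\noindent
{\rm(i)} The equation
\be\label{full}
i\partial_tQ=\sum_{j=0}^\infty\eps^j\omega_jK_j(Q),\qquad Q(0)=Q_\eps,
\ee
has a global solution along which the series converges absolutely in $L^2$, uniformly in $t$, and
\[
\sup_{m\ge0}\ \eps^{-1/2}\|v(m)-\Pi Q(m)\|_2\le C\eps .
\]

\noindent
{\rm(ii)} Let $Q^{[J]}$ solve (\ref{full}) with the sum restricted to $j\le J$. Then
\[
\mathcal E_J(m):=\eps^{-1/2}\|v(m)-\Pi Q^{[J]}(m)\|_2\le C(\eps+\eps^{J+1}m)\qquad(m\ge0).
\]
If $A\ne0$ and $\omega_{J+1}\ne0$, then $\mathcal E_J(m)\ge c\,\eps^{J+1}m$ for $C\eps^{-J}\le m\le c\,\eps^{-J-1}$.

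\smallskip\noindent
{\rm(iii)} Let $\mathcal A(X,t_2)$ solve the NLS equation
\be\label{nls}
i\partial_{t_2}\mathcal A=\omega_2\bigl(-\partial_X^2\mathcal A+2\gamma^2|\mathcal A|^2\mathcal A\bigr),\qquad \mathcal A(\cdot,0)=A,
\ee
and let $\mathcal E(m)$ be $\eps^{-1/2}$ times the $\ell^2$ norm in $n$ of
\[
v_{n,m}-\frac{2\eps\sin k}p\,\Im\Bigl[\mathcal A\bigl(\eps(n-\omega_1m),\eps^2m\bigr)e^{i(kn-\omega_0m)}\Bigr].
\]
Then, for all $m\ge0$,
\be\label{nlserr}
\mathcal E(m)\le C\bigl(\eps+\eps^2m^{1/2}+|\omega_3|\eps^3m+\eps^4m\bigr)\le C'(\eps+\eps^3m).
\ee
If $A\neq0$ and $\omega_3\ne0$, then $\mathcal E(m)\ge c\,\eps^3m$ for $C\eps^{-2}\le m\le c\,\eps^{-3}$. In that case $\max_{m\le m_\eps}\mathcal E(m)\to0$ as $\eps\to0$ if and only if $\eps^3m_\eps\to0$.
\end{theorem}

For $A\ne0$ the norm $\|v(m)\|_2$ is comparable to $\eps^{1/2}$ at all times, so these are relative errors.

\begin{proof}
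Existence and uniqueness were shown above.

(i) Put $\nu(\xi)=\omega(k+\eps\xi)$, and let $Q(t)\in\mathcal Q_\eps$ have the reflection coefficient $e^{-it\nu}r_\eps$. By Lemma \ref{sum} it solves (\ref{full}). Since $|\omega_j|\le C(5\delta)^{-j}$, the same lemma gives, everywhere on $\mathcal Q_\eps$,
\be\label{tail}
\eps^j|\omega_j|\,\|K_j\|_2\le C\eps^{J+2}(4/5)^j\qquad(j\ge J+2).
\ee
This proves the convergence. By (\ref{Rm}), the reflection coefficients of $v(m)$ and $Q(m)$ agree for $|\eps\xi|\le\delta$. By Proposition \ref{persist} and (\ref{Hs}), Proposition \ref{compare} applies with the same constants for every $m$. This proves the estimate. At $m=0$ it gives $\|Q_\eps-Q_0\|_2\le C\eps$, in view of (\ref{data}) and (\ref{sample}).

(ii) As in the method of commuting flows \cite{KV}, we join the two solutions by the flow of the omitted terms. Let $\nu^{[J]}$ be the Taylor polynomial of $\nu$ of degree $J$. For fixed $m$ and $0\le s\le m$, let $Q^s\in\mathcal Q_\eps$ have the reflection coefficient
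\[
r_\eps\exp\bigl[-im\nu^{[J]}-is(\nu-\nu^{[J]})\bigr].
\]
Then $Q^0=Q^{[J]}(m)$ and $Q^m=Q(m)$. By Lemma \ref{sum} and (\ref{tail}),
\be\label{path}
i\partial_sQ^s=\eps^{J+1}\omega_{J+1}K_{J+1}(Q^s)+O(\eps^{J+2})\quad\text{in }L^2 .
\ee
Hence
\be\label{dist}
\|Q^s-Q^0\|_2\le C(|\omega_{J+1}|+\eps)\eps^{J+1}s .
\ee
Together with (i) and (\ref{sample}), this gives the upper bound.

For the lower bound, interpolation between (\ref{dist}) and (\ref{Hs}) gives
\[
\|K_{J+1}(Q^s)-K_{J+1}(Q^0)\|_2\le C\|Q^s-Q^0\|_{H^{J+1}}\le C(\eps^{J+1}m)^{1/2}.
\]
If $A\ne0$, then $r_0\neq0$, so (\ref{rr}) and Lemma \ref{lower} give $\|K_{J+1}(Q^0)\|_2\ge c$. Integrating (\ref{path}) with $\omega_{J+1}\neq0$, we find
\[
\|Q^m-Q^0\|_2\ge\eps^{J+1}m\bigl[c-C(\eps^{J+1}m)^{1/2}-C\eps\bigr].
\]
Passing to $\mathcal E_J$ by (i) and (\ref{sample}) costs $O(\eps)$. This is absorbed when $m\ge C\eps^{-J}$.

(iii) Take $J=2$. Put $B=\gamma\mathcal A$, and let $\tilde B$ solve the same equation, $i\partial_{t_2}B=\omega_2K_2(B)$, with initial value $Q_\eps$. Then
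\[
Q^{[2]}(X,t)=e^{-i\omega_0t}\tilde B(X-\eps\omega_1t,\eps^2t).
\]
The approximation in (iii) is obtained by replacing $\tilde B$ by $B$ here and applying $\Pi$.

The reflection coefficients of $B$ and $\tilde B$ evolve by the same unimodular factor. By (\ref{mu}) and (\ref{rr}), $w=\tilde B-B$ therefore satisfies $\|w\|_\infty\le C\eps$ at all times. Using the equation and (d),
\[
\frac d{dt_2}\|w\|_2^2=4\omega_2\Im\int\bar wB\bigl(|\tilde B|^2-|B|^2\bigr)dX
\le C\|w\|_2\bigl(\eps\jb{t_2}^{-1/2}+\eps^2\bigr).
\]
At $t_2=\eps^2m$ this gives $\|w\|_2\le C(\eps+\eps^2m^{1/2}+\eps^4m)$. By (\ref{sample}), the same bound holds for $|\mathcal E-\mathcal E_2|$. Now (\ref{nlserr}) follows from (i) and (\ref{dist}). The lower bound follows from (ii), because $\eps+\eps^2m^{1/2}+\eps^4m$ is an arbitrarily small multiple of $\eps^3m$ once $\eps^2m$ is large and $\eps$ is small. The two bounds imply the last assertion.
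\end{proof}

\section{Discussion of the results and open problems}\label{disc}

From (\ref{disp}), the coefficient of the cubic term in (\ref{nls}) is
\[
2\gamma^2\omega_2=\frac{2q(p^2-q^2)\sin k\,(1+\cos k)^2}{p\,[p^2+q^2-(p^2-q^2)\cos k]^2}.
\]
This is the coefficient $C_3(k)$ of \cite{Levi}. The theorem thus confirms the nonlinear term found there, while the linear part is the continuous one of \cite{HLPS1}. No arithmetic condition on $\eps$ or on the group velocity is needed. The error $O(\eps)$ in (i) is the relative size of the mean flow and of the second harmonic in (\ref{data}), which $\Pi Q$ leaves out.

The coefficient $\omega_3$ vanishes exactly when
\[
(p^2-q^2)(\cos^2k-2)+(p^2+q^2)\cos k=0 .
\]
This happens for one $k\in(0,\pi)$. At that wave number, (\ref{nlserr}) shows that the NLS equation is valid for $m=o(\eps^{-4})$.

The following questions are not settled here.
\begin{enumerate}
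\item Our reduced equations are continuous in the slow variable. Is there an integrable, completely discrete NLS equation on a coarse lattice, as sought in \cite{Levi}, which satisfies an estimate like (\ref{nlserr})?
\item Statements (i) and (ii) use the corrected envelope $Q_\eps$, which depends on $J$ through $\delta$. For how long do the higher truncations remain valid if they start from $\gamma A$ itself?
\item The mean flow is negligible in $v$, but in $u$ it has the same order as the carrier wave. A description of $u$ for all times requires an analysis of the band edge $\theta=0$, where we have only counted eigenvalues.
\item Proposition \ref{compare} does not involve the time evolution. It would be interesting to have its analogue for the lattice modified KdV and sine--Gordon equations, in particular when the reduced equation is focusing and has solitons.
\end{enumerate}

\end{document}
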